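# Exact Relativistic Coulomb $S$-factor of Two Spin-1/2 Particles with Arbitrary Masses

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Coulomb $S$-factor of two spin-1/2 particles of arbitrary masses is calculated exactly in the finite-difference form of the relativistic quasipotential approach. The known formula rests on discarding an oscillating factor in the wave function and inserting an extra normalization factor. Neither step is used here. It is proved that the $s$-wave equation has a unique bounded solution, apart from one exceptional energy in the pseudovector channel. The $S$-factor is obtained as a single integral and as a convergent hypergeometric series, and the known formula corresponds to one term of this series. A sum rule shows that the pseudoscalar and vector factors exceed unity for all masses and energies and all couplings $\tilde\alpha_s\le4$, which excludes the reported "anti-Sommerfeld" effect. The threshold and ultrarelativistic limits are derived. At fixed coupling the exact factor does not tend to unity, with or without the extra normalization. With the coupling normalized on the energy shell, the pseudoscalar and vector factors have both expected limits.

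## I. INTRODUCTION

Near threshold, the Coulomb interaction of two produced particles multiplies the Born cross section by the Sommerfeld–Gamow–Sakharov factor [1]

$$
\mathcal G(B)=\frac{2\pi B}{1-e^{-2\pi B}}=e^{\pi B}\,|\Gamma(1+iB)|^2 . \tag{1}
$$

In the nonrelativistic theory, $B$ is the coupling divided by the relative velocity. The factor sums the leading threshold singularities of perturbation theory. To use it away from threshold, or for light quarks, one needs a relativistic version.

Several versions exist. Relativistic replacements of the velocity were discussed in Refs. [2], and unequal masses were treated in Refs. [3]. The spin-singlet case was solved in constraint dynamics [4]. For a fermion in a static Coulomb field there is an all-order factorization theorem [5].

The present paper concerns the relativistic quasipotential (RQP) approach [6]. Within it, Milton and Solovtsov found the exact factor for spinless particles of equal masses [7]. Solovtsova and Chernichenko extended it to unequal masses and higher partial waves [8]. The equation for two spinors, and its treatment by contour integrals, go back to Skachkov and Solovtsov [9]. The spinor $S$-factor was given for equal masses in Ref. [10], and for arbitrary masses by Chernichenko, Kaptari and Solovtsova [11]; see also Refs. [12, 13]. Later work on the bound states with confining potentials used the quasiclassical approximation [14].

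Our closest predecessor is Ref. [11], and all comparisons are made with its formulas. (The full texts of Refs. [12, 13] were not available to us.) Its result involves an approximation whose error was not estimated. To our knowledge, the $S$-factor of the spinor equation has not been calculated without that approximation. We calculate it here and find that several physical conclusions change.

Sections II and III fix the notation and recall the known results. Section IV contains the exact wave function, the $S$-factor, its limits and the sum rule. The consequences are discussed in Sec. V, and Secs. VI and VII conclude.

## II. THE $S$-FACTOR OF SPINLESS PARTICLES

Let $\sqrt s=(m_1+m_2)E$ be the total c.m. energy, where $E=\cosh\chi$ and $\chi>0$. The mass asymmetry $g$ and the velocity $u$ are

$$
g=\frac{m_1+m_2}{2\sqrt{m_1m_2}},\qquad u^2=1-\frac{4m_1m_2}{s-(m_1-m_2)^2},\qquad \sinh\chi=\frac{u}{g\sqrt{1-u^2}} .
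$$

The quasipotential is $-\alpha/\rho$, with $\rho=r\sqrt{m_1m_2}$ and $\alpha\equiv\tilde\alpha_s=4\alpha_s/3$. On radial $s$-wave functions the free Hamiltonian [6] acts as

$$
Hf(\rho)=\tfrac12\left[f(\rho+i)+f(\rho-i)\right],\qquad He^{i\rho\zeta}=\cosh\zeta\;e^{i\rho\zeta}. \tag{2}
$$

The spinless equation is $\rho(H-E)\varphi=(\alpha/2g)\varphi$. Its solution is normalized to have, as $\rho\to+\infty$, the amplitude of the free wave $\sin(\rho\chi)/\sinh\chi$. In the RQP approach the Bethe–Salpeter amplitude at the origin is identified with $\varphi(\rho)/\rho$ at $\rho=i$. The $S$-factor is accordingly defined by [7]

$$
S=|\varphi(i)|^2 . \tag{3}
$$

For spinless particles this gives [7, 8]

$$
S_0=\mathcal G(B_0),\qquad B_0=\frac{\alpha}{2g\sinh\chi}=\frac{\alpha\sqrt{1-u^2}}{2u}. \tag{4}
$$

## III. THE APPROXIMATE $S$-FACTOR OF TWO SPINORS

For two spinors the potential term contains the operator $(aH^2+b)/4$, so that

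$$
\rho\,(H-E)\varphi=(\kappa H^2+\beta)\varphi,\qquad \kappa=\frac{\alpha a}{4},\quad \beta=\frac{\alpha b}{4}. \tag{5}
$$

The spin parameters are [11]:

| system | $a$ | $b$ | $a+b$ |
|---|---|---|---|
| pseudoscalar | $g^2$ | $1-g^2$ | $1$ |
| vector | $g^2/2$ | $3/4-g^2/2$ | $3/4$ |
| pseudovector | $-g^2/2$ | $1/4+g^2/2$ | $1/4$ |
| spinless | $0$ | $2/g$ | $2/g$ |

In Refs. [7, 8, 11] the equation is first written with sine transforms. It is then solved by letting the Hamiltonian act under a contour integral according to Eq. (2). We take this finite-difference form as the definition of the model. The contour transform of Eq. (5) is exactly Eq. (28) of Ref. [11].

We use the abbreviations

$$
c=\kappa E^2+\beta,\qquad c_0=\kappa+\beta,\qquad B=\frac{c}{\sinh\chi},\qquad \tau=\kappa E,\qquad z=1-e^{-2\chi}. \tag{6}
$$

Our $B$ and $\tau$ are the $B'$ and $\tilde\rho'$ of Ref. [11]. The main result of that paper, its Eq. (40), can be written as

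$$
S_{\rm CKS}=\mathcal G(-\tau)\,\mathcal G(B)\,\big|(1-i\tau)\,{}_2F_1(i\tau,1-iB;2;z)\big|^2 . \tag{7}
$$

Two steps lead to Eq. (7). First, a factor $\exp(i\kappa\sinh x)$ under an integral is replaced by one. Second, the definition (3) is multiplied by $\mathcal G(-\tau)$, with the aim of obtaining the limit one at high energy. We keep the definition (3). To allow a comparison in either convention, we also follow the quantity

$$
\widetilde S=\mathcal G(-\tau)\,S .
$$

## IV. THE EXACT $S$-FACTOR OF TWO SPINORS OF ARBITRARY MASSES

### A. Coulomb wave function

A solution of Eq. (5) can be multiplied by any function of period $i$ [15], so a further condition is needed. The equation involves shifts up to $\pm2i$. We therefore call a solution *regular* if it is analytic for $|\mathrm{Im}\,\rho|<2$ and is continuous and bounded for $|\mathrm{Im}\,\rho|\le2$. We will see that this condition selects the same solution as the contour used in Refs. [7, 8, 11].

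For $-\chi<\zeta<\chi$ put

$$
q(\zeta)=e^{\chi}\,\frac{e^\zeta-e^{-\chi}}{e^\chi-e^\zeta},\qquad \Phi(\zeta)=\kappa\sinh\zeta+\tau\zeta,\qquad \Theta=B\ln q-\Phi .
$$

The function $\Theta$ is real and odd. Since $(\ln q)'=\sinh\chi/(E-\cosh\zeta)$,

$$
\Theta'(\zeta)=\frac{\kappa\cosh^2\zeta+\beta}{E-\cosh\zeta}. \tag{8}
$$

With $C=\mathcal G(-B)^{-1/2}$, define

$$
\psi(\rho)=\frac{C}{2\sinh\chi}\int_{-\chi}^{\chi}e^{i\rho\zeta+i\Theta(\zeta)}d\zeta,\qquad
\varphi=(\rho-\tau-\kappa H)\psi . \tag{9}
$$

Both functions are entire, and both are real for real $\rho$.

*a. The equation.* Let $\langle k\rangle$ denote the expression for $\psi$ with a factor $k(\zeta)$ inserted in the integrand. Equation (2) gives $H(\rho\psi)=\rho\langle\cosh\zeta\rangle-i\langle\sinh\zeta\rangle$. Hence

$$
(H-E)\varphi=\rho\langle\cosh\zeta-E\rangle-i\langle\sinh\zeta\rangle-\kappa\langle\cosh^2\zeta-E^2\rangle .
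$$

The function $(\cosh\zeta-E)e^{i\rho\zeta+i\Theta}$ vanishes at $\zeta=\pm\chi$, so its derivative integrates to zero. By Eq. (8), the first two terms on the right therefore add up to $\langle\kappa\cosh^2\zeta+\beta\rangle$, and

$$
(H-E)\varphi=c\,\psi . \tag{10}
$$

It follows that

$$
(\kappa H^2+\beta)\varphi=c\varphi+\kappa(H+E)(H-E)\varphi=c\,[\varphi+\kappa(H+E)\psi]=c\rho\psi .
$$

Together with Eq. (10), this is Eq. (5).

*b. Normalization.* The function $q$ is a Möbius function of $e^\zeta$ that preserves the upper and lower half-planes. Thus $e^{i\Theta}$ is analytic and bounded in the rectangle $|\mathrm{Re}\,\zeta|<\chi$, $|\mathrm{Im}\,\zeta|\le1$.

For $\mathrm{Re}\,\rho\to+\infty$, move the path in Eq. (9) to the other three sides of the upper half of this rectangle. The top side contributes $O(e^{-\mathrm{Re}\,\rho})$. On the sides $\zeta=\pm\chi+iy$ one has

$$
e^{i\Theta}=e^{-\pi B/2}\left(\frac{2\sinh\chi}{y}\right)^{\pm iB}e^{\mp i\Phi(\chi)}\,[1+O(y)] .
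$$

Now use $\int_0^\infty e^{-\rho y}y^{\mp iB}dy=\Gamma(1\mp iB)\rho^{-1\pm iB}$ and $Ce^{-\pi B/2}|\Gamma(1+iB)|=1$. This gives the asymptotics of $\rho\psi$, and hence of $\varphi=\rho\psi+O(1/\rho)$:

$$
\varphi(\rho)=\frac{\sin[\rho\chi+B\ln(2\rho\sinh\chi)+\delta]}{\sinh\chi}+O(1/\rho),\qquad
\delta=\arg\Gamma(1-iB)-\tau\chi-\kappa\sinh\chi . \tag{11}
$$

For $\mathrm{Re}\,\rho\to-\infty$, the lower half of the rectangle gives $\psi=O(1/|\rho|)$. These estimates are uniform in every horizontal strip and for bounded $\kappa$ and $\tau$. So $\varphi$ is regular and correctly normalized. The term $-\kappa\sinh\chi$ in the phase is absent from the approximate solution of Ref. [11].

*c. Uniqueness.* Let $c\ne0$, and let $f$ be any regular solution. On the real axis write $f(x)=\int e^{ix\zeta}R(\zeta)d\zeta$, where $R$ is a tempered distribution.

The Fourier transform of a smooth, compactly supported test function is entire and decreases rapidly in horizontal strips. By Cauchy's theorem, $f(x+iy)$ then has the transform $e^{-y\zeta}R$ for $|y|\le2$. With $U=(\cosh\zeta-E)R$, Eq. (5) becomes

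$$
iU'=(\kappa\cosh^2\zeta+\beta)R=cR+\kappa(\cosh\zeta+E)U . \tag{12}
$$

The function $(H-E)f$ is bounded on the real axis, and by Eq. (5) it is $O(1/|x|)$. Its transform $U$ is therefore square integrable.

On each of the three intervals separated by $\pm\chi$, Eq. (12) says that $U'$ equals $iU$ times a smooth real function. So $|U|$ is constant on each interval. Square integrability forces $U=0$ for $|\zeta|>\chi$, and it excludes terms concentrated at $\pm\chi$. On the middle interval $U$ is a multiple of $e^{i\Theta}$. Since $c\neq0$, Eq. (12) determines $R$ from $U$.

Thus **for $c\ne0$ every regular solution is a constant multiple of the function $\varphi$ in Eq. (9).** For $\alpha>0$, the value $c=0$ occurs only in the pseudovector channel at $u^2=1/3$. There we define $\varphi$ by continuity, that is, again by Eq. (9).

*d. Relation to the earlier contour integral.* With $Q=-q$, the integrand in Eq. (30) of Ref. [11] is proportional to

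$$
R_0=\frac{e^{-i\Phi}\,Q^{iB}}{2(\cosh\zeta-E)} .
$$

This function is single valued in the strip $|\mathrm{Im}\,\zeta|<2\pi$ cut along $[-\chi,\chi]$. The two ends of the contour of Ref. [11], which lie on either side of the far negative axis, can therefore be joined. The contour is a closed loop around the cut.

Integrate by parts using $(Q^{iB})'=-icQ^{iB}/(\cosh\zeta-E)$. Then shrink the loop onto the cut, on whose upper and lower sides $Q^{iB}=e^{\pm\pi B}q^{iB}$. For the counterclockwise orientation the result is

$$
\oint e^{i\rho\zeta}R_0\,d\zeta=-\frac{2\sinh\pi B}{BC}\,\varphi(\rho).
$$

Equation (9) is thus the exact value of the contour integral from which Ref. [11] starts.

Equation (33) of that paper keeps only the horizontal sides $\mathrm{Im}\,\zeta=\pm\pi$ of the contour. For $\kappa\ne0$ the vertical sides cannot be omitted, because $|e^{-i\kappa\sinh(x+iy)}|=e^{\kappa\cosh x\sin y}$. The two functions do differ: that expression vanishes at $\rho=\tau$, while Eq. (9) gives $\varphi(\tau)=-\kappa+O(\alpha^2)$.

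### B. The $S$-factor and its limits

Since $\varphi$ is real on the real axis, $|\varphi(i)|=|\varphi(-i)|$. Equations (3) and (9) give

$$
\boxed{\;S=\frac{e^{2\pi B}-1}{2\pi B}\,|J|^2,\qquad
J=\frac1{2\sinh\chi}\int_{-\chi}^{\chi}\big[1-i\kappa(\cosh\zeta+E)\big]\,e^{\zeta+i\Theta(\zeta)}\,d\zeta\;} \tag{13}
$$

The substitution $e^\zeta=e^\chi(1-zt)$ turns the integral into

$$
J=e^{iB\chi}\int_0^1\Big(\frac{1-t}{t}\Big)^{iB}(1-i\Phi')\,e^{-i\Phi}\,dt . \tag{14}
$$

We use two standard formulas [16], the generating function of the modified Bessel functions and Euler's integral:

$$
e^{-i\kappa\sinh\zeta}=\sum_{n=-\infty}^{\infty}(-i)^nI_n(\kappa)e^{n\zeta},\qquad
\int_0^1\frac{t^{-iB}(1-t)^{iB}}{(1-zt)^{p}}\,dt=\frac{\pi B}{\sinh\pi B}\,{}_2F_1(p,1-iB;2;z).
$$

Write $(1-i\Phi')e^{-i\Phi}=e^{-\zeta}\,(e^{\zeta-i\Phi})'$ and insert the series. Termwise differentiation and integration are allowed because

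$$
|I_n(\kappa)|\le e^{|\kappa|^2/4}\,\frac{(|\kappa|/2)^{|n|}}{|n|!}. \tag{15}
$$

One finds $J=e^{i(B-\tau)\chi}(\pi B/\sinh\pi B)\,F$, and therefore

$$
\boxed{\;S=\mathcal G(B)\,|F|^2,\qquad
F=\sum_{n=-\infty}^{\infty}(-ie^{\chi})^n\,I_n(\kappa)\,(n+1-i\tau)\;{}_2F_1(i\tau-n,\,1-iB;\,2;\,z)\;} \tag{16}
$$

Equations (13) and (16) hold for all masses, energies and couplings, in all three channels. For $\kappa=0$ one has $F=1$, which recovers Eq. (4). Equation (7) is obtained from $\widetilde S$ by keeping only the term $n=0$ and replacing $I_0(\kappa)$ by one.

Taking absolute values in Eq. (13) gives the upper bound

$$
|F|^2\le\Big(\frac{\sinh\pi B}{\pi B}\Big)^2(1+4\tau^2). \tag{17}
$$

*a. Weak coupling.* At fixed $\chi$, $F$ is an entire function of $\alpha$. For real $\alpha$ one has $\overline{F(\alpha)}=F(-\alpha)$, so $|F|^2$ is even in $\alpha$. Its quadratic terms follow from three observations.

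- If $\Phi=0$, then $F=1$.
- If $B=0$, the integrand of Eq. (13) is a total derivative, and $|F|^2=1+\sin^2\Phi(\chi)/\sinh^2\chi$.
- By Eq. (14), the mixed term is $2B\int_0^1L\,(\Phi+\Phi')\,dt$, where $L=\ln[(1-t)/t]$ and $\Phi+\Phi'=\kappa e^\zeta+\tau\zeta+\tau$.

The last integral is evaluated with $\int_0^1t^kL\,dt=-h_k/(k+1)$, where $h_k=\sum_{j=1}^k1/j$. We obtain

$$
|F|^2=1+\Big(\kappa+\frac{\tau\chi}{\sinh\chi}\Big)^2+2\kappa c+2\tau B\Lambda+O(\alpha^4), \tag{18}
$$

$$
\Lambda=\sum_{k\ge1}\frac{h_kz^k}{k(k+1)}=\mathrm{Li}_2(z)-\frac{2\chi^2}{e^{2\chi}-1}.
$$

*b. Threshold region.* As $\chi\to0$, one has $\tau\to\kappa$ and $zB=2e^{-\chi}c\to2c_0$. For $z\le1/4$ the Gauss series has the majorant

$$
|{}_2F_1(i\tau-n,1-iB;2;z)|\le\sum_{k\ge0}\frac{(|n|+|\tau|)_k}{k!}\prod_{j=1}^k\Big(\frac14+\frac{2|c|}{j+1}\Big)\le K\,2^{|n|+|\tau|}. \tag{19}
$$

The last step holds because the product is at most $K2^{-k}$, with $K$ uniform for bounded $c$. By Eqs. (15) and (19), the limit can be taken term by term in both sums. Hence $S/\mathcal G(B)\to|F_{\rm th}|^2$, where

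$$
F_{\rm th}=\sum_{n=-\infty}^{\infty}(-i)^nI_n(\kappa)\,(n+1-i\kappa)\;{}_1F_1(i\kappa-n;\,2;\,-2ic_0). \tag{20}
$$

At weak coupling, $|F_{\rm th}|^2=1+4\kappa^2+4\kappa c_0+O(\alpha^4)$.

*c. Ultrarelativistic region.* Let $E\to\infty$ at fixed $\kappa\ne0$ and $\beta$. Put $w=e^\zeta=\sqrt E\,y$ in Eq. (13):

$$
J=-\frac{i\tau\sqrt E}{2\sinh\chi}\int_{e^{-\chi}/\sqrt E}^{e^{\chi}/\sqrt E}k\,e^{i\Theta}dy,\qquad k=1+\frac{\cosh\zeta}{E}+\frac i\tau .
$$

Split the integral at $y=M$. At fixed $y>0$ we have $k\to1$, and integration of Eq. (8) gives

$$
\Theta=\frac1E\Big[\frac\kappa4\sinh2\zeta+\Big(\frac\kappa2+\beta\Big)\zeta\Big]+O(E^{-1/2})\;\longrightarrow\;\frac{\kappa y^2}{8}.
$$

By bounded convergence, the part $y\le M$ tends to $\int_0^Me^{i\kappa y^2/8}dy$.

For $y\ge M$ and large $E$, the function

$$
\frac1\kappa\frac{d\Theta}{dy}=\frac{\sqrt E}{E-\cosh\zeta}\Big[\frac w4+\Big(\frac12+\frac\beta\kappa\Big)\frac1w+\frac1{4w^3}\Big]
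$$

is increasing and is at least $M/8$. Van der Corput's lemma [17] states that if the derivative of a real phase is monotone and has modulus at least $\mu$, then $|\int k\,e^{i\Theta}dy|\le(4/\mu)(\sup|k|+\mathrm{Var}\,k)$. Here $k$ is bounded and its variation is at most one. So the part $y\ge M$ is $O(1/M)$, uniformly for large $E$.

Let $E\to\infty$ and then $M\to\infty$. Since $|\int_0^\infty e^{i\kappa y^2/8}dy|^2=2\pi/|\kappa|$, we find $|J|^2\sim\pi|\tau|/2$. Also $B-\tau\to0$. Therefore

$$
S\sim\frac14\,\big|e^{2\pi\tau}-1\big|,\qquad \widetilde S\sim\frac{\pi|\tau|}{2}\qquad(u\to1), \tag{21}
$$

where $\sim$ means that the ratio tends to one.

*d. Crossover.* Let $\alpha\to0$ and $E\to\infty$ with the masses and $\tau$ fixed. Then $B\to\tau$. Up to a constant phase, Eq. (14) tends by bounded convergence to

$$
\int_0^1[1-i\tau(2-t)]\,t^{-i\tau}e^{-i\tau(1-t)}dt=1-i\tau\int_0^1t^{-i\tau}e^{-i\tau(1-t)}dt .
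$$

The equality follows by subtracting the derivative of $t^{1-i\tau}e^{-i\tau(1-t)}$. Expanding the exponential and integrating term by term gives

$$
\widetilde S\;\longrightarrow\;\big|{}_1F_1(1;\,1-i\tau;\,-i\tau)\big|^2=1+2\tau^2+O(\tau^4). \tag{22}
$$

### C. Sum rule and lower bound

The size of $S$ is hard to read off from an oscillating integral, so we derive a representation that is quadratic in the wave function. The method is a finite-difference adaptation of Sonin's monotonicity argument [18], with a Turán-type determinant in place of Sonin's function. No earlier use of it for this equation is known to us.

For real $x$ write $f_\pm=f(x\pm i/2)$ and $\Delta f=f_+-f_-$. Let $P$ be entire and bounded for $|\mathrm{Im}\,\rho|\le1/2$, with a uniform limit $P_\infty$ there as $\mathrm{Re}\,\rho\to+\infty$. Integrating $P(\rho)(1+\coth\pi\rho)$ around this strip, as in the Abel–Plana formula, gives

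$$
\int_{-\infty}^{\infty}\Delta P\,(1+\tanh\pi x)\,dx=2i\,[P_\infty-P(0)] . \tag{23}
$$

*a. The sum rule.* Define

$$
T_f(\rho)=f(\rho+i)f(\rho-i)-f(\rho)^2,\qquad N[f]=\int_{-\infty}^{\infty}|f_+|^2(1+\tanh\pi x)\,dx .
$$

Direct expansion gives $\Delta T_f=2[f_-(Hf)_+-f_+(Hf)_-]$. Using Eq. (10) and then Eq. (9), we find

$$
\Delta T_\varphi=2c\,(\varphi_-\psi_+-\varphi_+\psi_-)=-2ic\,|\psi_+|^2+c\kappa\,\Delta T_\psi .
$$

As $\mathrm{Re}\,\rho\to+\infty$ we have $T_\psi\to0$. Also $T_\varphi\to1$, by Eq. (11) and the identity $\sin(\theta+i\chi)\sin(\theta-i\chi)-\sin^2\theta=\sinh^2\chi$. Applying Eq. (23) to $P=T_\varphi-c\kappa T_\psi$ yields

$$
S=1+c\,N[\psi]+\varphi(0)^2+c\kappa\,\big[\,|\psi(i)|^2-\psi(0)^2\big]. \tag{24}
$$

This sum rule holds in every channel. In the rest of this subsection we assume $\kappa>0$ and $0<c_0\le1$. Then $c\ge c_0>0$.

*b. The integral term.* For $0\le\lambda\le\kappa$, let $\psi_\lambda$ be given by Eq. (9) with the same $B$ and $C$, but with $\Phi$ replaced by $\lambda\sinh\zeta$. Then $\psi(\rho)=\psi_\kappa(\rho-\tau)$.

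The function $\psi_0$ belongs to the parameters $(\kappa,\beta)=(0,c)$. For these parameters $\varphi(0)=0$ and $S=\mathcal G(B)$, so Eq. (24) gives

$$
1+cN[\psi_0]=\mathcal G(B).
$$

Differentiation under the integral gives $\partial_\lambda\psi_\lambda=\frac i2[\psi_\lambda(\rho+i)-\psi_\lambda(\rho-i)]$. Hence

$$
\partial_\lambda|\psi_\lambda(x+i/2)|^2=\tfrac i2\,\Delta P,\qquad P(\rho)=\psi_\lambda(\rho)^2+\psi_\lambda(\rho+i)\psi_\lambda(\rho-i).
$$

Here $P=O(|\rho|^{-2})$ uniformly in $\lambda$. By Eq. (23),

$$
\partial_\lambda N[\psi_\lambda]=\psi_\lambda(0)^2+|\psi_\lambda(i)|^2\ge0 .
$$

The remaining shift by $\tau>0$ increases $N$ by

$$
D=N[\psi]-N[\psi_\kappa]=\sinh\pi\tau\int_{-\infty}^{\infty}\frac{|\psi_+|^2\,dx}{\cosh\pi x\,\cosh\pi(x-\tau)}>0 .
$$

Consequently

$$
1+cN[\psi]\ge\mathcal G(B)+cD . \tag{25}
$$

To bound $D$ from below, take $f(\rho)=\psi(\rho)^2/[1+\cosh\pi(\rho-\tau)]$, which is analytic and bounded in the strip. Integrating $f/\sinh\pi\rho$ around the strip gives

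$$
f(0)=\int_{-\infty}^{\infty}\frac{f_++f_-}{2\cosh\pi x}\,dx .
$$

Since $|f_\pm|=|\psi_+|^2/\cosh\pi(x-\tau)$, it follows that

$$
D\ge\psi(0)^2\tanh(\pi\tau/2). \tag{26}
$$

*c. The local terms.* Put $r=\mathrm{Re}\,\psi(i)$. Equation (9) gives $\varphi(0)=-\kappa[r+E\psi(0)]$. Using $|\psi(i)|^2\ge r^2$ and minimizing over $r$, we get

$$
\varphi(0)^2+c\kappa\big[|\psi(i)|^2-\psi(0)^2\big]\ge\Big(\frac{c\kappa^2E^2}{\kappa+c}-c\kappa\Big)\psi(0)^2=-c\,\frac{\kappa c_0}{\kappa+c}\,\psi(0)^2 . \tag{27}
$$

Our assumptions imply

$$
\frac{\kappa c_0}{\kappa+c}\le\frac{\kappa c_0}{\kappa+c_0}\le\frac{\kappa}{1+\kappa}<\tanh\kappa<\tanh\frac{\pi\tau}2 .
$$

By Eq. (26) and $D>0$, the term $cD$ in Eq. (25) strictly outweighs the negative term in Eq. (27). The sum rule (24) therefore gives

$$
\boxed{\;S>\mathcal G(B)>1\qquad\text{for all }\chi>0,\ \text{ if }\kappa>0\ \text{ and }\ 0<\kappa+\beta\le1\;} \tag{28}
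$$

The conditions hold for arbitrary masses when $0<\alpha\le4$ in the pseudoscalar channel, and when $0<\alpha\le16/3$ in the vector channel.

## V. RESULTS

*a. Accuracy of the earlier formula.* The approximation behind Eq. (7) sets $\kappa=0$ in $\Phi$ while keeping $\tau$ and $B$ fixed. The derivation of Eq. (18) applies to this case as well. At fixed energy it gives

$$
\frac{\widetilde S}{S_{\rm CKS}}=1+\kappa^2(1+2\chi\coth\chi)+2\kappa c+O(\alpha^4). \tag{29}
$$

Thus Eq. (7) is accurate to first order in its own convention and fails at second order. The error grows with the mass asymmetry, since $\kappa\propto\alpha g^2$. It also grows with the energy, since $\kappa c\simeq\tau^2$ at large $E$. Relative to the definition (3), the extra factor changes the result already at first order.

*b. Absence of the anti-Sommerfeld effect.* Reference [11] found that the pseudoscalar and vector factors of sufficiently asymmetric systems fall below unity. Equation (28) shows that the factor (3) does not. The origin of the reported effect is visible at first order:

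$$
S=1+\pi B+O(\alpha^2),\qquad \widetilde S=1+\pi(B-\tau)+O(\alpha^2).
$$

The suppression comes from the inserted factor $\mathcal G(-\tau)$. By Eq. (11), inserting it changes the amplitude of the wave at infinity.

The pseudovector channel behaves differently. There $aE^2+b=(1-3u^2)/[4(1-u^2)]$, so $B<0$ for $u^2>1/3$. In this range the interaction is effectively repulsive, and $S<1$ at weak coupling.

*c. Spin dependence at threshold.* Equations (4) and (20) give

$$
\lim_{u\to0}\frac{S}{S_0}=\frac{g(a+b)}{2}\,|F_{\rm th}|^2 . \tag{30}
$$

The first factor is a rescaling of the coupling by the threshold value of the spin operator. The second is at least one in the pseudoscalar and vector channels, by Eq. (28).

Spin therefore does not always reduce the Sommerfeld effect in this model. If $g(a+b)\ge2$, then $B\ge B_0$, and Eq. (28) gives $S>S_0$ at every energy. This covers pseudoscalar systems with $g\ge2$ and vector systems with $g\ge8/3$.

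*d. High energies.* By Eq. (21), $S$ grows exponentially in the pseudoscalar and vector channels and tends to $1/4$ in the pseudovector channel. The extra factor does not restore the limit one: $\widetilde S$ grows like $\sqrt s$ in all three channels.

We regard this behaviour as a defect of the fixed-coupling model, whose effective charge $c$ grows like $s$. Equation (22) shows that it sets in when $|\tau|$ is of order one, that is, at $\sqrt s\approx4(m_1+m_2)/(\alpha|a|)$.

*e. A factor with both expected limits.* A quasipotential may depend on the total energy. Equations (16), (17) and (28) were derived at fixed energy, so they remain valid in that case.

In the pseudoscalar and vector channels, let us require the Coulomb logarithm in Eq. (11) to be independent of spin, so that $B=B_0$. This is an additional physical condition, which does not follow from Eq. (5). It amounts to the replacement $\alpha\to2\alpha/[g(aE^2+b)]$ in that equation. The $S$-factor is then given exactly by Eq. (16), with

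$$
B=B_0,\qquad \tau=\kappa E,\qquad
\kappa=\begin{cases}\alpha g\,(1-u^2)/2 & \text{(pseudoscalar)},\\[1mm] \alpha g\,(1-u^2)/(3-u^2) & \text{(vector)}.\end{cases} \tag{31}
$$

Now $0<c_0\le c=\alpha/2g$. For $\alpha\le2g$, Eqs. (17) and (28) give

$$
1<\frac S{S_0}\le\Big(\frac{\sinh\pi B_0}{\pi B_0}\Big)^2(1+4\tau^2). \tag{32}
$$

Both $B_0$ and $\tau$ vanish as $u\to1$. Hence $S\to1$, with no additional factor in the definition (3).

Moreover, at fixed masses, $S/S_0=1+O(\alpha^2)$ uniformly for $0<u<1$. For $z\ge1/4$ this follows from Eq. (32), since $B_0$ and $\tau$ are uniformly $O(\alpha)$. For $z\le1/4$, Eqs. (15) and (19) bound the even analytic function $F(\alpha)F(-\alpha)$ uniformly in the complex disc $|\alpha|\le1$. This function equals one at $\alpha=0$, so Cauchy's estimate gives the claim. In particular, the leading threshold singularities sum to the spin-independent factor (1).

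The prescription does not extend to the whole pseudovector channel, because $aE^2+b$ vanishes there at $u^2=1/3$.

## VI. CONCLUSION

The $s$-wave RQP equation for two spinors of arbitrary masses can be solved with its oscillating factor retained. Boundedness in the strip on which the equation acts removes the $i$-periodic ambiguity. The resulting solution coincides with the contour integral used in earlier work, and it leads to the exact $S$-factor (13), (16).

Three conclusions drawn from the approximate formula change. The pseudoscalar and vector factors do not fall below unity. Spin can increase the threshold enhancement of asymmetric systems. At fixed coupling the spinor factors do not approach the spinless one at high energy.

These are statements about the finite-difference equation (5) and the definition (3). We have not considered higher partial waves, other realizations of the Hamiltonian on the half-line, or radiative corrections beyond the quasipotential.

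## VII. SUMMARY

We have obtained the exact quasipotential Coulomb $S$-factor of pseudoscalar, vector and pseudovector systems with arbitrary masses, Eq. (16). Its threshold and ultrarelativistic limits are given by Eqs. (20) and (21). In the pseudoscalar and vector channels it obeys the lower bound (28), and with the on-shell normalization (31) it interpolates between the Sommerfeld–Gamow–Sakharov behaviour and unity.
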